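\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\X}{\hat{\mathcal{X}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ex}{\mathscr{E}}
\newcommand{\Lg}{\mathscr{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tv}{{\rm TV}}

\begin{document}
\title{A short proof of the superprocess limit for trait-dependent branching with competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berzunza, Sturm and Winter proved that a trait-structured population with mutation, competition and multiple offspring is approximated by a nonlinear superprocess with jumps. Their proof of uniqueness removes the large jumps, applies a Girsanov transformation and then restores the jumps one at a time. We give a short proof of their theorem without these steps. Tightness follows from the action of the generator on exponential functions. For uniqueness we freeze the competition on short time intervals, and use the branching property to show that the resulting Euler scheme is stable in total variation. The argument needs no diffusion term in the branching mechanism, so it also settles the case that they left open.
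\end{abstract}

\noindent {\sc Key words and phrases}: branching particle system; competition; nonlinear superprocess; martingale problem; Euler scheme.

\noindent {\sc Subject Classes}: 60J68; 60J80; 60K35.

\section{Introduction}

When individuals share limited resources, the death rate of each of them depends on the size and the composition of the whole population. Models of this kind were proposed by Bolker and Pacala \cite{BP}. Their superprocess versions were studied by Etheridge \cite{Eth}, and were derived from individual-based models by Fournier and M\'el\'eard \cite{FM} and by Champagnat, Ferri\`ere and M\'el\'eard \cite{CFM}. There each birth produces one child and the limit has continuous paths. Its law is identified by Dawson's Girsanov theorem \cite{Da, EP94}, which removes the competition by a change of measure.

Berzunza, Sturm and Winter \cite{BSW} allowed a birth to produce many children, so that the limit may jump. They proved that the rescaled populations are tight and that the limit points solve a nonlinear martingale problem \cite[Theorem 3]{BSW}. They also proved that this problem is well posed if the diffusion coefficient $\sigma$ of the branching mechanism is bounded away from zero \cite[Theorem 4]{BSW}. For the latter they introduce a second martingale problem without large jumps, bound its moments and prove a Girsanov theorem for it. They return to the original problem by the localization method of Stroock \cite{St} and He \cite{He}. The change of measure acts on the continuous martingale part, and uniqueness for general $\sigma$ is left open at the end of \cite[Section 3]{BSW}.

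Our goal is a simpler proof of both theorems. We work with the functions $\mu \mapsto e^{-\langle \mu, \phi \rangle}$ throughout. On them the generators converge uniformly, which gives tightness without any moment estimate that is uniform in the system size. For uniqueness, we observe that if the competition is frozen at its current value, the population becomes an ordinary superprocess. By the branching property, one step of length $h$ of the frozen dynamics multiplies Lipschitz constants for the total variation distance by at most $1+O(h)$. Duhamel's formula shows that the one-step errors between the frozen dynamics and any solution have a sum that vanishes with $h$. Thus all solutions are approximated by the same scheme, and they must agree. No stochastic integral, no change of measure and no separate treatment of jumps enters this argument, and $\sigma$ may vanish.

Several ingredients are borrowed. The exponential test functions and the tightness criterion already appear in \cite{BSW}. The passage from exponential martingales to semimartingale characteristics follows El Karoui and Roelly \cite{ER}. The Lipschitz estimate in Lemma \ref{lip} (a) is due to Li \cite[Theorem 2.2 and Corollary 2.3]{Li21}, who used it to study ergodicity. Lemma \ref{duh} is a form of the classical log-Laplace martingale, which also underlies the domination principle of Barlow, Evans and Perkins \cite{BEP}. Summing one-step errors along a stable scheme is the method of Lindeberg and Trotter \cite{Tr}; see Kallsen and Kr\"uhner \cite{KK} for a uniqueness proof in $\R^{d}$ that uses piecewise L\'evy approximations. A different way to avoid a change of measure is to cut the competing population out of the genealogy of a free one. This is done in \cite{EP98, Kl} for continuous branching and in \cite{BFF} for a single type. We do not need genealogies.

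Section \ref{model} recalls the particle system and Section \ref{results} states the results. Tightness and the identification of the limit points are treated in Section \ref{sec1}, and uniqueness in Section \ref{sec2}. Section \ref{sec3} recovers the criterion of \cite{BSW} that prevents mass from escaping to infinity.

\section{The individual-based model} \label{model}

The trait space $\mathcal{X}$ is locally compact and Polish. We work on its one-point compactification $\X = \mathcal{X} \cup \{\partial\}$, with $\X = \mathcal{X}$ in the compact case. Let $C$ be the space of continuous real functions on $\X$, let $C_{+}$ be the cone of nonnegative ones, and let $\|\cdot\|$ denote the supremum norm. Let $\M$ be the space of finite measures on $\X$ with the weak topology. We write $\langle \mu, \phi \rangle = \int \phi \, \dd \mu$ and $|\mu| = \langle \mu, \mathbf{1} \rangle$. The sets $\M_{R} = \{\mu : |\mu| \leq R\}$ are compact.

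Fix continuous functions $p : \X \to [0,1]$ and $c : \X \times \X \to \R_{+}$, and put
\[
c\mu(x) = \int c(x,y) \, \mu(\dd y).
\]
Since $c$ is uniformly continuous, $\mu \mapsto c\mu$ is continuous from $\M$ to $C_{+}$. For $K \in \mathbb{N}$, the measure $\nu^{K}_{t}$ puts mass $1/K$ at the trait of each individual alive at time $t$. An individual with trait $x$ is subject to the following events.
\begin{enumerate}
\item {\bf Birth and mutation:} It produces a litter at rate $b_{K}(x)$. The common trait $y$ of the litter is $x$ with probability $1-p(x)$, and is otherwise drawn from a probability kernel $m_{K}(x, \dd y)$. Given $y$, the litter has size $k \geq 1$ with probability $\pi^{K}(x,y,k)$.
\item {\bf Natural death:} It dies at rate $d_{K}(x)$.
\item {\bf Competition:} It dies at the additional rate $c\nu^{K}_{t}(x)$.
\end{enumerate}

\begin{assumption} \label{A1}
For each fixed $K$, the functions $b_{K}$, $d_{K}$ and $\sum_{k} k \pi^{K}(\cdot, \cdot, k)$ are bounded and measurable.
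\end{assumption}

Given $\nu_{0}^{K}$, the expected number of individuals born by time $t$ then grows at most exponentially in $t$. Hence $\nu^{K}$ is a non-explosive Markov jump process.

Let $g^{K}(x,y,z) = \sum_{k} \pi^{K}(x,y,k) z^{k}$. For $z \geq 0$ and $\phi \in C_{+}$, set
\begin{align*}
\Psi^{K}(x,z) &= K b_{K}(x) \big( g^{K}(x,x,e^{-z/K}) - 1 \big) + K d_{K}(x) \big( e^{z/K} - 1 \big), \\
A^{K}\phi(x) &= K b_{K}(x) \int \big( g^{K}(x,x,e^{-\phi(x)/K}) - g^{K}(x,y,e^{-\phi(y)/K}) \big) \, m_{K}(x, \dd y).
\end{align*}
We write $\Psi^{K}(\phi)$ for $x \mapsto \Psi^{K}(x, \phi(x))$, and $e_{\phi}(\mu) = e^{-\langle \mu, \phi \rangle}$. Summing over the possible jumps shows that the generator of $\nu^{K}$ satisfies
\begin{equation} \label{LK}
\Lg^{K} e_{\phi}(\mu) = \big\langle \mu, \, \Psi^{K}(\phi) - p A^{K}\phi + K (e^{\phi/K} - 1) \, c\mu \big\rangle \, e_{\phi}(\mu).
\end{equation}
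If $\phi$ is strictly positive, this function is bounded. In that case $e_{\phi}(\nu^{K}_{t}) - \int_{0}^{t} \Lg^{K} e_{\phi}(\nu^{K}_{s}) \, \dd s$ is a martingale by Dynkin's formula.

\section{The superprocess limit} \label{results}

By a Feller semigroup we mean a strongly continuous semigroup of positive operators on $C$ that preserves the constants.

\begin{assumption} \label{A2}
The following hold as $K \to \infty$.
\begin{itemize}
\item[(i)] Uniformly on $\X \times [0,z_{0}]$ for every $z_{0}$, the functions $\Psi^{K}$ converge to
\[
\psi(x,z) = -b(x) z + \sigma(x) z^{2} + \int_{0}^{\infty} (e^{-zu} - 1 + zu) \, \Pi(x, \dd u).
\]
Here $b \in C$, $\sigma \in C_{+}$, and $\Pi$ is a kernel such that $\int_{\Gamma} (u \wedge u^{2}) \, \Pi(\cdot, \dd u) \in C_{+}$ for all Borel sets $\Gamma \subset (0,\infty)$.
\item[(ii)] There is a Feller semigroup, with generator $A$ and domain $\D(A)$, such that $\|A^{K}\phi - A\phi\| \to 0$ for all $\phi$ in $\D = \{\phi \in \D(A) : \min \phi > 0\}$.
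\end{itemize}
\end{assumption}

We put $\beta = \|b\|$, so that $\psi(x,z) \geq -\beta z$. The function $\psi$ is continuous in $x$, and $\partial_{z}\psi$ is bounded on each $\X \times [0,z_{0}]$. Thus $\phi \mapsto \psi(\phi)$ is a locally Lipschitz map from $C_{+}$ to $C$.

Let $\nu$ be a c\`adl\`ag $\M$-valued process, with its filtration augmented in the usual way. Its jump measure $N$ has a unit atom at $(s, \nu_{s} - \nu_{s-})$ for each jump time $s$. As in \cite{BSW}, we say that $\nu$ solves the martingale problem \eqref{M} if two conditions hold. First, the compensator $\hat{N}$ of $N$ is the image of $\dd s \, \nu_{s}(\dd x) \, \Pi(x, \dd u)$ under $(s,x,u) \mapsto (s, u\delta_{x})$. Second, for all $\phi \in \D$,
\begin{equation} \label{M}
\langle \nu_{t}, \phi \rangle = \langle \nu_{0}, \phi \rangle + \int_{0}^{t} \big\langle \nu_{s}, \, pA\phi + (b - c\nu_{s}) \phi \big\rangle \, \dd s + M^{\rm c}_{t}(\phi) + M^{\rm d}_{t}(\phi), \tag{$\mathbf{M}$}
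\end{equation}
where $M^{\rm c}(\phi)$ is a continuous martingale with quadratic variation $2\int_{0}^{t} \langle \nu_{s}, \sigma \phi^{2} \rangle \, \dd s$, and
\[
M^{\rm d}_{t}(\phi) = \int_{0}^{t} \int \langle \eta, \phi \rangle \, (N - \hat{N})(\dd s, \dd \eta)
\]
is a purely discontinuous martingale.

\begin{theorem} \label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\nu^{K}_{0}$ converge in law to a random measure $\mu$ with $\E|\mu| < \infty$. Fix $0 < T < \infty$.
\begin{itemize}
\item[(a)] The laws of the processes $\nu^{K}$ are tight on the Skorokhod space $\mathbb{D}([0,T], \M)$.
\item[(b)] Every limit point $\nu$ solves \eqref{M}, and $\nu_{0}$ has the law of $\mu$.
\item[(c)] Suppose that for some $\alpha \in (0,1]$ we have $\E|\mu|^{1+\alpha} < \infty$ and
\begin{equation} \label{mom}
C_{\alpha} := \sup_{K, x} K^{-\alpha} \Big( b_{K}(x) \sum_{k} k^{1+\alpha} \pi^{K}(x,x,k) + d_{K}(x) \Big) < \infty.
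\end{equation}
Then every limit point satisfies $\sup_{t \leq T} \E|\nu_{t}|^{1+\alpha} < \infty$.
\end{itemize}
\end{theorem}

\begin{theorem} \label{T2}
Let $\psi$ and $A$ be as in Assumption \ref{A2}. Suppose that $A$ is bounded or, more generally, that the closure of $pA$ generates a Feller semigroup. Then two solutions of \eqref{M} with the same initial law have the same law. In the setting of Theorem \ref{T1}, the problem \eqref{M} is therefore well posed, and $\nu^{K}$ converges in law to its solution.
\end{theorem}

\begin{theorem} \label{T3}
Let $\mathcal{X}$ be non-compact. Suppose that there are nonnegative $\phi_{n} \in \D(A)$ with $\phi_{n}(\partial) = 1$, such that $\phi_{n}$ and $A\phi_{n}$ are bounded above uniformly in $n$, $\phi_{n} \to 0$ pointwise on $\mathcal{X}$, and $A\phi_{n} \to 0$ pointwise on $\X$. Let $\nu$ solve \eqref{M} with $\E|\nu_{0}| < \infty$ and $\nu_{0}(\{\partial\}) = 0$. Then $\nu$ is almost surely a c\`adl\`ag path of finite measures on $\mathcal{X}$.
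\end{theorem}

\begin{remark}
These statements contain Theorems 3, 4 and 5 of \cite{BSW}. Parts (i) and (v) of \cite[Assumption 3]{BSW} are built into our model, and parts (iv) and (vii) give Assumption \ref{A2}. Parts (ii) and (iii) imply Assumption \ref{A1} and \eqref{mom}. Part (vi) is not needed. The condition $\sup_{K} \E|\nu_{0}^{K}|^{1+\alpha} < \infty$ imposed there gives $\E|\mu|^{1+\alpha} < \infty$ by Fatou's lemma.
\end{remark}

\begin{remark}
In \cite[Assumption 3]{BSW} the generator $A$ is required to be bounded. Then $pA$ is bounded, annihilates the constants and satisfies the positive maximum principle, so it generates a Feller semigroup \cite[Theorem 4.2.2]{EK}. We allow unbounded $A$ because the examples of \cite{BSW} include diffusion operators. For such $A$ the hypothesis of Theorem \ref{T2} holds, for instance, whenever $\min p > 0$ \cite{Do}.

One may also add to $A$ the operator of multiplication by some $q \in C$, which covers bounded non-conservative generators. In \eqref{M}, and in the operator \eqref{Lop} below, this only replaces $b$ by $b + pq$. The proofs are unchanged.
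\end{remark}

\begin{remark}
Here is an example with $\sigma = 0$, for which the limit is now identified. For $0 < \rho < 1$, take $b_{K} = \rho K^{\rho}$, $d_{K} = (1+\rho) K^{\rho}$ and $g^{K}(x,x,z) = \rho^{-1} \big( (1-z)^{1+\rho} + (1+\rho) z - 1 \big)$. Then Assumption \ref{A2} (i) holds with the stable mechanism $\psi(x,z) = z^{1+\rho}$.
\end{remark}

\section{Proof of Theorem \ref{T1}} \label{sec1}

For $\phi \in \D$, define the bounded continuous function
\begin{equation} \label{Lop}
\Lg e_{\phi}(\mu) = \big\langle \mu, \, \psi(\phi) - pA\phi + \phi \, c\mu \big\rangle \, e_{\phi}(\mu).
\end{equation}
We say that a c\`adl\`ag $\M$-valued process $\nu$ solves \eqref{L} if
\begin{equation} \label{L}
e_{\phi}(\nu_{t}) - \int_{0}^{t} \Lg e_{\phi}(\nu_{s}) \, \dd s \quad \text{is a martingale for every } \phi \in \D. \tag{$\mathbf{L}$}
\end{equation}
We write $\tau_{R}$ for the first time at which the process under consideration has mass at least $R$. Since c\`adl\`ag paths are locally bounded, $\Pb(\tau_{R} \leq t) \to 0$ as $R \to \infty$.

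\subsection{Tightness}

\begin{proposition} \label{tight}
The laws of the processes $\nu^{K}$ are tight on $\mathbb{D}([0,\infty), \M)$, and every limit point solves \eqref{L}.
\end{proposition}

\begin{proof}
We first control the total mass. Fix $\lambda > 0$ and take $\phi \equiv \lambda$ in \eqref{LK}. The competition term is nonnegative, and $\Psi^{K}(\lambda) - pA^{K}\lambda$ converges uniformly to $\psi(\lambda) \geq -\beta\lambda$. Since $ze^{-z} \leq 1 - e^{-z}$, the function $W = 1 - e_{\lambda}$ satisfies, for all large $K$,
\[
\Lg^{K} W(\mu') \leq (\beta + 1) \lambda |\mu'| e^{-\lambda |\mu'|} \leq (\beta + 1) W(\mu')
\]
at every state $\mu'$. So $e^{-(\beta+1)t} W(\nu^{K}_{t})$ is a nonnegative supermartingale, and the maximal inequality gives
\[
\limsup_{K \to \infty} \Pb \Big( \sup_{t \leq T} |\nu^{K}_{t}| > 1/\lambda \Big) \leq \frac{e^{(\beta+1)T}}{1 - e^{-1}} \, \E\big[ 1 - e^{-\lambda|\mu|} \big].
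\]
The right side vanishes as $\lambda \downarrow 0$, and no single $\nu^{K}$ explodes. Hence the compact containment condition holds: for every $T$, $\sup_{K} \Pb(\sup_{t \leq T} |\nu^{K}_{t}| > R) \to 0$ as $R \to \infty$.

Next, $(|\cdot| + |\cdot|^{2}) e_{\phi}$ is bounded for $\phi \in \D$. Comparing \eqref{LK} with \eqref{Lop}, we obtain
\begin{equation} \label{conv}
\Lg^{K} e_{\phi} - \Lg e_{\phi} \to 0 \quad \text{uniformly.}
\end{equation}
We use the following criterion \cite[Theorems 3.9.1 and 3.9.4]{EK}. Under compact containment, tightness holds if there is an algebra of bounded continuous functions, containing $1$ and separating points, for each member $F$ of which $F(\nu^{K}_{t})$ is a martingale plus the time integral of a process that is bounded uniformly in $K$. By \eqref{conv}, the span of $1$ and $\{e_{\phi} : \phi \in \D\}$ is such an algebra.

Let $\nu$ be a limit point. Take times $s_{1}, \dots, s_{m} \leq s < t$ outside its countable set of fixed discontinuities, and a bounded continuous $H : \M^{m} \to \R$. The path functional
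\[
\Big( e_{\phi}(\nu_{t}) - e_{\phi}(\nu_{s}) - \int_{s}^{t} \Lg e_{\phi}(\nu_{r}) \, \dd r \Big) H(\nu_{s_{1}}, \dots, \nu_{s_{m}})
\]
is bounded and almost surely continuous at $\nu$. Its expectation at $\nu^{K}$ tends to $0$ by \eqref{conv}, so its expectation at $\nu$ is $0$. Right-continuity extends this to all times, which proves \eqref{L}.
\end{proof}

\subsection{Identifying the limit}

An \emph{exponential polynomial} on $\R_{+}^{d}$ is a linear combination of functions $e^{-m \cdot z}$ with $m \in \{0,1,2,\dots\}^{d}$. We shall use the following form of the Weierstrass theorem twice.

\begin{lemma} \label{W}
Every $f \in C^{2}_{c}(\R^{d})$ can be approximated by exponential polynomials uniformly on $\R_{+}^{d}$, together with its first and second derivatives.
\end{lemma}

\begin{proof}
In the variables $y_{i} = e^{-z_{i}}$, the function $f$ extends by zero to an element of $C^{2}([0,1]^{d})$. Polynomials are dense in that space, and $\partial/\partial z_{i} = -y_{i} \, \partial/\partial y_{i}$.
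\end{proof}

\begin{proposition} \label{equiv}
Every solution of \eqref{M} solves \eqref{L}. Every solution of \eqref{L} with $\E|\nu_{0}| < \infty$ solves \eqref{M} and satisfies $\E|\nu_{t}| \leq e^{\beta t} \E|\nu_{0}|$.
\end{proposition}

\begin{proof}
Under \eqref{M}, It\^o's formula shows that the process in \eqref{L} is a local martingale. It is bounded on bounded time intervals, so it is a martingale.

Conversely, assume \eqref{L}. Take $\Phi = (\phi_{1}, \dots, \phi_{d}) \in \D^{d}$ and put $Z_{t} = \langle \nu_{t}, \Phi \rangle \in \R^{d}_{+}$. For $f \in C^{2}_{b}(\R_{+}^{d})$, let
\begin{align*}
G_{s}f = \Big\langle \nu_{s}, \; & \big( pA\Phi + (b - c\nu_{s})\Phi \big) \cdot \nabla f(Z_{s}) + \sigma \, \Phi \cdot \nabla^{2} f(Z_{s}) \Phi \\
& + \int_{0}^{\infty} \big( f(Z_{s} + u\Phi) - f(Z_{s}) - u\Phi \cdot \nabla f(Z_{s}) \big) \, \Pi(\cdot, \dd u) \Big\rangle.
\end{align*}
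If $f(z) = e^{-m \cdot z}$ with $m \neq 0$, then $G_{s}f = \Lg e_{m \cdot \Phi}(\nu_{s})$. Thus $f(Z_{t \wedge \tau_{R}}) - \int_{0}^{t \wedge \tau_{R}} G_{s}f \, \dd s$ is a martingale for every exponential polynomial $f$. For $s < \tau_{R}$, $|G_{s}f|$ is at most a constant times the $C^{2}_{b}$ norm of $f$, because $\int (u \wedge u^{2}) \, \Pi(\cdot, \dd u)$ is bounded. The martingale property therefore extends to $C^{2}_{c}$ by Lemma \ref{W}. It extends to $C^{2}_{b}$ by a cutoff and dominated convergence.

By \cite[Theorem II.2.42]{JS}, this local martingale property for the functions $e^{i\theta \cdot z}$ means that $Z$ is a semimartingale with the characteristics displayed in $G$. That is, its continuous martingale part has covariations $2\int_{0}^{t} \langle \nu_{s}, \sigma\phi_{i}\phi_{j} \rangle \, \dd s$, and the compensator of its jumps is the image of $\dd s \, \nu_{s}(\dd x) \, \Pi(x, \dd u)$ under $(s,x,u) \mapsto (s, u\Phi(x))$. This compensator locally integrates $|z| \wedge |z|^{2}$, so $Z$ is special. Its canonical decomposition \cite[II.2.29 and II.2.38]{JS} is the one in \eqref{M}, so far with local martingales.

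To identify the compensator of $N$ itself, let $(\phi_{i}) \subset \D$ be dense in $C_{+}$, and let $\hat{N}$ be the measure prescribed in Section \ref{results}. For a bounded predictable $H \geq 0$, consider the two measures
\[
\E \int_{0}^{t \wedge \tau_{R}} H_{s} \, N(\dd s, \cdot) \qquad \text{and} \qquad \E \int_{0}^{t \wedge \tau_{R}} H_{s} \, \hat{N}(\dd s, \cdot)
\]
on the space of nonzero signed measures. We have just shown that they agree on the sets $\{\eta : (\langle \eta, \phi_{i} \rangle)_{i \leq d} \in \Gamma\}$ with $0 \notin \Gamma$. They are finite on the sets $\{|\langle \eta, \phi_{i} \rangle| > 1/n\}$, which cover the space. By the $\pi$-$\lambda$ theorem they coincide, so $\hat{N}$ compensates $N$.

Finally, $\phi = \mathbf{1}$ shows that $e^{-\beta t}|\nu_{t}|$ is a nonnegative local supermartingale, whence $\E|\nu_{t}| \leq e^{\beta t}\E|\nu_{0}|$. It follows that $M^{\rm c}(\phi)$, and the part of $M^{\rm d}(\phi)$ due to jumps with $u \leq 1$, are square-integrable martingales. The remaining part of $M^{\rm d}(\phi)$ has integrable variation, so it is a martingale too.
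\end{proof}

\paragraph{Proof of (a) and (b).} By Propositions \ref{tight} and \ref{equiv}, every subsequence of $(\nu^{K})$ has a further subsequence that converges in law on $[0,\infty)$ to a solution of \eqref{M} whose initial value has the law of $\mu$. As $\hat{N}$ is continuous in time, the limit almost surely has no jump at $T$. So the convergence also holds in $\mathbb{D}([0,T], \M)$. \qed

\paragraph{Proof of (c).} Fix $x$, and consider the measure
\[
\Pi^{K} = K b_{K}(x) \sum_{k} \pi^{K}(x,x,k) \, \delta_{k/K} + K d_{K}(x) \, \delta_{-1/K}
\]
on $[-1, \infty)$. We have $\Psi^{K}(x,z) = \int (e^{-zu} - 1) \, \Pi^{K}(\dd u)$, and $\int |u|^{1+\alpha} \, \Pi^{K}(\dd u) \leq C_{\alpha}$ by \eqref{mom}. The Laplace transform of $(1 - e^{-u})^{2} \, \Pi^{K}(\dd u)$ is $\Psi^{K}(x,z+2) - 2\Psi^{K}(x,z+1) + \Psi^{K}(x,z)$. By Assumption \ref{A2} (i) and the continuity theorem, these measures converge weakly to $2\sigma(x)\delta_{0} + (1 - e^{-u})^{2} \, \Pi(x, \dd u)$. The portmanteau theorem now gives $\int_{0}^{\infty} u^{1+\alpha} \, \Pi(x, \dd u) \leq C_{\alpha}$.

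The function $w(z) = (1+z)^{1+\alpha}$ satisfies $zw'(z) \leq 2w(z)$, $w'' \leq 2$ and $0 \leq w(z+u) - w(z) - uw'(z) \leq u^{1+\alpha}$ for $z, u \geq 0$. By It\^o's formula, the drift of $w(|\nu_{t}|)$ is at most $C' w(|\nu_{t}|)$, where $C' = 2\beta + 2\|\sigma\| + C_{\alpha}$. Hence $e^{-C't} w(|\nu_{t}|)$ is a nonnegative local supermartingale, and $\E w(|\nu_{t}|) \leq e^{C't} \E w(|\mu|)$. \qed

\section{Proof of Theorem \ref{T2}} \label{sec2}

By Proposition \ref{equiv} it suffices to prove uniqueness for \eqref{L}. Let $B$ be the closure of $pA$, and let $(S_{t})$ be its semigroup.

Let $\Ex$ be the linear span of $\{e_{\phi} : \phi \in C_{+}\}$. We write $\Lip F$ for the Lipschitz constant of $F$ with respect to the total variation norm $\|\mu - \mu'\|_{\tv} = \sup_{\|\phi\| \leq 1} \langle \mu - \mu', \phi \rangle$. For $F \in \Ex$, let $\nabla F(\mu) \in C$ be the function whose value at $x$ is the derivative of $F$ at $\mu$ in the direction $\delta_{x}$. Then
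\begin{equation} \label{grad}
\nabla e_{\phi}(\mu) = -e_{\phi}(\mu) \, \phi \qquad \text{and} \qquad \|\nabla F(\mu)\| \leq \Lip F < \infty.
\end{equation}

\subsection{Freezing the competition}

For $a \in C_{+}$, let $(\mathbf{L}_{a})$ be the problem \eqref{L} with the death rate $c\mu$ in \eqref{Lop} replaced by the fixed function $a$. It has no interaction, and it is solved by the ordinary superprocess with motion $B$ and branching mechanism $\psi(x,z) + a(x)z$. We need only the following classical facts; see \cite{ER} or \cite[Chapters 2, 5 and 7]{Li11}. For $\phi \in C_{+}$, the equation
\begin{equation} \label{cum}
v_{t} = S_{t}\phi - \int_{0}^{t} S_{t-s} \big( \psi(v_{s}) + a v_{s} \big) \, \dd s
\end{equation}
has a unique continuous solution $t \mapsto v_{t} = V^{a}_{t}\phi \in C_{+}$. For each $\mu \in \M$ there is a solution $X$ of $(\mathbf{L}_{a})$ with $X_{0} = \mu$ such that, writing $P^{a}_{t}F(\mu) = \E F(X_{t})$,
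\begin{equation} \label{free}
P^{a}_{t} e_{\phi} = e_{V^{a}_{t}\phi} \qquad \text{and} \qquad \E|X_{t}| \leq e^{\beta t}|\mu|.
\end{equation}
In particular, $P^{a}_{t}$ maps $\Ex$ into itself and does not increase the supremum norm.

Our first lemma is Duhamel's formula.

\begin{lemma} \label{duh}
Let $X$ solve \eqref{L} and put $\kappa_{r} = cX_{r}$, or let $X$ solve $(\mathbf{L}_{a'})$ for some $a' \in C_{+}$ and put $\kappa_{r} = a'$. For $F \in \Ex$ and $a \in C_{+}$, the process
\[
P^{a}_{t-s}F(X_{s}) + \int_{0}^{s} \big\langle X_{r}, \, (\kappa_{r} - a) \, \nabla P^{a}_{t-r}F(X_{r}) \big\rangle \, \dd r, \qquad 0 \leq s \leq t,
\]
stopped at $\tau_{R}$, is a martingale.
\end{lemma}

\begin{proof}
By linearity we may take $F = e_{\phi}$. Let $v$ be given by \eqref{cum}. We want to use $v_{t-s}$ as a test function, and we smooth it first. The positive operator $J_{\varepsilon} = \varepsilon^{-1} \int_{0}^{\varepsilon} S_{r} \, \dd r$ commutes with $(S_{t})$, and $BJ_{\varepsilon} = (S_{\varepsilon} - I)/\varepsilon$ is bounded. By \eqref{cum}, $w_{s} = \varepsilon + J_{\varepsilon}v_{t-s}$ is therefore continuously differentiable in $C$, with
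\begin{equation} \label{wdot}
\dot{w}_{s} + Bw_{s} = J_{\varepsilon} \big( \psi(v_{t-s}) + a v_{t-s} \big).
\end{equation}
By approximation in the graph norm, the martingale problem for $X$ holds for all strictly positive functions in the domain of $B$, and so for each $w_{s}$. Since $w_{s} \geq \varepsilon$, the function $e_{w_{s}}(\mu)$, its derivative in $s$ and its image under the generator are bounded and continuous in $(s,\mu)$. Splitting increments along a fine partition, as in \cite[Lemma 4.3.4]{EK}, shows that
\[
e_{w_{s}}(X_{s}) - \int_{0}^{s} \big\langle X_{r}, \, \psi(w_{r}) + \kappa_{r} w_{r} - Bw_{r} - \dot{w}_{r} \big\rangle \, e_{w_{r}}(X_{r}) \, \dd r
\]
is a martingale. Stop it at $\tau_{R}$ and let $\varepsilon \downarrow 0$. Then $w_{r} \to v_{t-r}$ uniformly. By \eqref{wdot}, the function inside the bracket converges to $(\kappa_{r} - a) v_{t-r}$, uniformly for $r < t \wedge \tau_{R}$. In view of \eqref{grad} and \eqref{free}, bounded convergence gives the claim.
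\end{proof}

\subsection{Lipschitz estimates}

\begin{lemma} \label{lip}
For $F \in \Ex$, $a, a' \in C_{+}$ and $\mu \in \M$,
\begin{itemize}
\item[(a)] $\Lip P^{a}_{t}F \leq e^{\beta t} \Lip F$;
\item[(b)] $|P^{a'}_{t}F(\mu) - P^{a}_{t}F(\mu)| \leq t e^{\beta t} \, |\mu| \, \|a' - a\| \Lip F$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be independent superprocesses with death rate $a$, started from $\mu$ and $\eta$. By \eqref{free}, $X_{t} + Y_{t}$ has the law at time $t$ of the superprocess started from $\mu + \eta$. Hence
\[
|P^{a}_{t}F(\mu + \eta) - P^{a}_{t}F(\mu)| \leq \E|F(X_{t} + Y_{t}) - F(X_{t})| \leq e^{\beta t} |\eta| \Lip F.
\]
Comparing two arbitrary measures with their minimum gives (a).

For (b), apply Lemma \ref{duh} to the superprocess $X$ with death rate $a'$ started from $\mu$, and let $R \to \infty$. By \eqref{grad} and (a), the difference in (b) is at most $\|a' - a\| \Lip F \int_{0}^{t} e^{\beta(t-r)} \E|X_{r}| \, \dd r$. Now use \eqref{free}.
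\end{proof}

A step of the Euler scheme leads out of $\Ex$. The next lemma lets us return to $\Ex$ without increasing the Lipschitz bound.

\begin{lemma} \label{approx}
Let $G : \M_{R} \to [-1,1]$ be weakly continuous with $\Lip G \leq \Lambda$, where $\Lambda > 0$. Then $G$ is a uniform limit on $\M_{R}$ of functions $F \in \Ex$ that satisfy $|F| \leq 1$ and $\Lip F \leq \Lambda$ on all of $\M$.
\end{lemma}

\begin{proof}
Fix $0 < \varepsilon < 1$. Let $\chi = (\chi_{1}, \dots, \chi_{d})$ be a continuous partition of unity on $\X$ whose supports have diameter at most $\varrho$, and pick $x_{i}$ in the support of $\chi_{i}$. For $\mu \in \M_{R}$, the measure $\sum_{i} \langle \mu, \chi_{i} \rangle \delta_{x_{i}}$ is within $R\varrho$ of $\mu$ in the bounded Lipschitz metric. Define $f(z) = G(\sum_{i} z_{i}\delta_{x_{i}})$ on $\Delta = \{z \in \R_{+}^{d} : |z|_{1} \leq R\}$. Since $G$ is uniformly continuous on the compact set $\M_{R}$, for small $\varrho$ we have $|G(\mu) - f(\langle \mu, \chi \rangle)| \leq \varepsilon$ there.

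The function $f$ is $\Lambda$-Lipschitz for the norm $|\cdot|_{1}$. The formula $1 \wedge \inf_{z' \in \Delta} (f(z') + \Lambda|z - z'|_{1})$ extends it to $\R^{d}$ with the same bounds. Mollify this extension, and multiply it by $1 - \varepsilon$ and by a sufficiently slowly varying cutoff. The result is a function in $C^{2}_{c}(\R^{d})$ that is within $2\varepsilon$ of $f$ on $\Delta$. Its supremum norm is less than $1$, and those of its partial derivatives are less than $\Lambda$. Lemma \ref{W} then gives an exponential polynomial $\tilde{f}$ with $|\tilde{f}| \leq 1$ and $|\partial_{i}\tilde{f}| \leq \Lambda$ on $\R^{d}_{+}$, and with $|\tilde{f} - f| \leq 3\varepsilon$ on $\Delta$.

Put $F(\mu) = \tilde{f}(\langle \mu, \chi \rangle)$. Then $F \in \Ex$, $|F| \leq 1$, and $|F - G| \leq 4\varepsilon$ on $\M_{R}$. Also $\Lip F \leq \Lambda$, because $\sum_{i} |\langle \mu - \mu', \chi_{i} \rangle| \leq \|\mu - \mu'\|_{\tv}$.
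\end{proof}

\subsection{The Euler scheme}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $t \in (0,T]$ and $F \in \Ex$ with $|F| \leq 1$ and $\Lip F \leq 1$. Fix also $R > 0$ and $n \in \mathbb{N}$, and put $h = t/n$, $t_{j} = jh$ and $\gamma = \beta + R\|c\|$.

\medskip
\noindent {\bf Step 1: stability.} For $G \in \Ex$, define one step of the scheme by
\[
QG(\mu) = P^{c\mu}_{h}G(\mu).
\]
For $\mu, \mu' \in \M_{R}$, Lemma \ref{lip} (b) gives
\[
|QG(\mu') - QG(\mu)| \leq |P^{c\mu}_{h}G(\mu') - P^{c\mu}_{h}G(\mu)| + h e^{\beta h} R \, \|c\mu' - c\mu\| \Lip G.
\]
Both terms vanish as $\mu' \to \mu$ weakly, so $QG$ is weakly continuous on $\M_{R}$. Moreover $\|c\mu' - c\mu\| \leq \|c\| \, \|\mu' - \mu\|_{\tv}$. By Lemma \ref{lip} (a), the Lipschitz constant of $QG$ on $\M_{R}$ is thus at most $e^{\beta h}(1 + hR\|c\|) \Lip G \leq e^{\gamma h} \Lip G$.

Starting from $F_{n} = F$, we can therefore use Lemma \ref{approx} to choose $F_{n-1}, \dots, F_{0} \in \Ex$ in turn so that
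\begin{equation} \label{Fj}
|F_{j}| \leq 1, \qquad \Lip F_{j} \leq e^{\gamma(t - t_{j})}, \qquad |F_{j} - QF_{j+1}| \leq h^{2} \ \text{ on } \M_{R}.
\end{equation}
These functions are chosen without reference to any solution of \eqref{L}.

\medskip
\noindent {\bf Step 2: consistency.} Let $\nu$ solve \eqref{L}, with filtration $(\mathcal{F}_{s})$. Write $\tau = \tau_{R}$, fix $j < n$, and put $\theta = t_{j+1} \wedge \tau$. For $a \in C_{+}$, Lemma \ref{duh} together with \eqref{grad}, Lemma \ref{lip} (a) and \eqref{Fj} shows that, on the event $\{\tau > t_{j}\}$,
\[
\Big| \E\big[ P^{a}_{t_{j+1} - \theta}F_{j+1}(\nu_{\theta}) \,\big|\, \mathcal{F}_{t_{j}} \big] - P^{a}_{h}F_{j+1}(\nu_{t_{j}}) \Big| \leq R e^{\gamma t} \, \E\Big[ \int_{t_{j}}^{\theta} \|c\nu_{s} - a\| \, \dd s \,\Big|\, \mathcal{F}_{t_{j}} \Big].
\]
The same then holds for an $\mathcal{F}_{t_{j}}$-measurable $a$ with finitely many values. On $\{\tau > t_{j}\}$, the function $c\nu_{t_{j}}$ lies in the compact set $\{c\mu : \mu \in \M_{R}\}$, so it is a uniform limit of such variables. By Lemma \ref{lip} (b) and bounded convergence, we may take $a = c\nu_{t_{j}}$.

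With this choice, the second term on the left is $QF_{j+1}(\nu_{t_{j}})$, which is within $h^{2}$ of $F_{j}(\nu_{t_{j}})$. The variable in the first term equals $F_{j+1}(\nu_{t_{j+1}})$ if $\tau > t_{j+1}$, and has absolute value at most $1$ otherwise. So the numbers $I_{j} = \E[F_{j}(\nu_{t_{j}}); \tau > t_{j}]$ satisfy
\[
|I_{j+1} - I_{j}| \leq \Pb(t_{j} < \tau \leq t_{j+1}) + h^{2} + R e^{\gamma t} \, \E \int_{t_{j} \wedge \tau}^{t_{j+1} \wedge \tau} \|c\nu_{s} - c\nu_{t_{j}}\| \, \dd s.
\]
We also have $|\E F(\nu_{t}) - I_{n}| \leq \Pb(\tau \leq t)$ and $|I_{0} - \E F_{0}(\nu_{0})| \leq \Pb(\tau = 0)$. Summing over $j$ yields
\begin{equation} \label{key}
|\E F(\nu_{t}) - \E F_{0}(\nu_{0})| \leq 2\Pb(\tau \leq t) + th + R e^{\gamma t} \, \E \int_{0}^{t \wedge \tau} \|c\nu_{s} - c\nu_{h\lfloor s/h \rfloor}\| \, \dd s.
\end{equation}
The integrand is at most $R\|c\|$, and it tends to $0$ as $n \to \infty$ at every continuity point $s$ of the path. For fixed $R$, the last two terms of \eqref{key} therefore vanish as $n \to \infty$.

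\medskip
\noindent {\bf Step 3: conclusion.} Let $\nu$ and $\nu'$ solve \eqref{L} with the same initial law. The term $\E F_{0}(\nu_{0})$ in \eqref{key} is the same for both. Letting $n \to \infty$, we get
\[
|\E F(\nu_{t}) - \E F(\nu'_{t})| \leq 2\Pb(\tau_{R} \leq t) + 2\Pb(\tau'_{R} \leq t),
\]
and the right side vanishes as $R \to \infty$. Since $F$ may be a small multiple of any $e_{\phi}$, the measures $\nu_{t}$ and $\nu'_{t}$ have the same Laplace functional, and so the same law.

We pass to several times as in \cite[Theorem 4.4.2]{EK}. Suppose that the joint laws at times $s_{1} < \dots < s_{m}$ agree. Weight both probability measures by the same bounded positive function of the states at these times, normalized to have mean one. The processes shifted by $s_{m}$ then solve \eqref{L} on $[0, T - s_{m}]$ with a common initial law, so their one-dimensional laws agree. Hence the joint laws agree at $m+1$ times, and induction completes the proof of uniqueness. The remaining assertions follow from Theorem \ref{T1}.
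\end{proof}

\section{Proof of Theorem \ref{T3}} \label{sec3}

By linearity, the decomposition \eqref{M} holds for $\phi_{n} = (\phi_{n} + \mathbf{1}) - \mathbf{1}$. The drift of $e^{-\beta t} \langle \nu_{t}, \phi_{n} \rangle$ is at most $\langle \nu_{t}, (A\phi_{n})^{+} \rangle$. By localization and Fatou's lemma, every stopping time $\theta \leq T$ satisfies
\[
e^{-\beta T} \, \E \langle \nu_{\theta}, \phi_{n} \rangle \leq \E \langle \nu_{0}, \phi_{n} \rangle + \E \int_{0}^{T} \langle \nu_{s}, (A\phi_{n})^{+} \rangle \, \dd s.
\]
The right side tends to $0$ by dominated convergence and the moment bound in Proposition \ref{equiv}. Taking for $\theta$ a first passage time, we find that $\sup_{t \leq T} \langle \nu_{t}, \phi_{n} \rangle \to 0$ in probability. This supremum dominates $\nu_{t}(\{\partial\})$ and $\nu_{t-}(\{\partial\})$ for all $t \leq T$, so almost surely all these masses vanish. On measures that do not charge $\partial$, weak convergence on $\X$ and on $\mathcal{X}$ coincide, and the theorem follows. \qed

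\end{document}
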